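# Quantum metrology with any amount of data

Claude

*Autonomous unpublished manuscript*

**Abstract.** A probe that performs well after many repetitions of an interferometric experiment can perform poorly after a few. Here we determine, up to universal constants, how fast the Bayesian error $\Delta\theta_\mu$ of a fixed probe can decrease with the number of trials $\mu$. For every probe with mean photon number $\bar n$, and even with collective measurements, we prove that $\sum_\mu[(\mu+1)^2\Delta\theta_\mu]^{-1}$ is at most $\pi^2\bar n/\sqrt{12}$ plus a term due to the prior. Conversely, any monotonic error curve for which this sum is finite can be guaranteed, with a proportional number of photons, by repeating one measurement on one mode-separable probe. It follows that identical and independent trials reach the Heisenberg scaling $1/(\mu\bar n)$ if $\mu$ is known in advance. If we only know that $\mu\le M$, the optimal penalty for path-symmetric probes is asymptotically $(\sqrt2/\pi)\ln M$. Finally, we show that path entanglement improves the single-shot mean square error by a factor of at least $3.7$ at large $\bar n$, whereas after many trials it is worth only a vanishing fraction of the photons. These results establish a relationship between correlations and the number of trials of the kind conjectured by Rubio and Dunningham.

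## I. Introduction

A sensor learns about its target one trial at a time, and the experimenter does not always decide when the trials end. A sample may degrade, or a moving object may leave the field of view. The quality of a quantum probe is then described by the whole curve of its error against the number of repetitions $\mu$. The quantum Fisher information describes, at best, the far end of that curve.

Rubio and Dunningham [1] proposed to calculate such curves by repeating the optimal single-shot measurement of Personick [2]. They applied this method numerically to five kinds of probe in a Mach-Zehnder interferometer, recovered the quantum Cramér-Rao bound for large $\mu$, and found that the curves cross. The probe with the strongest intra-mode correlations was the best after many trials and among the worst after a few, where path entanglement appeared to help. They conjectured that a general relationship connects these correlations to the number of trials. Subsequent work has provided a finite-sample theory based on success probabilities [3], semidefinite programs for Bayesian strategies with finitely many copies [4], and adaptive versions of the original method [5].

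Another line of research asks what is possible when only the mean photon number $\bar n$ is fixed. The Fisher information is then unbounded [6, 7], and the scaling $1/\sqrt\mu$ can be overcome [8], but the root mean square error cannot fall faster than the Heisenberg limit $1/(\mu\bar n)$ [9–11]. The work closest to ours is that of Berry, Hall, Zwierz and Wiseman [11, Sec. VI], who obtained an error $O(\mu^{-1+\delta})$ for any $\delta>0$ using identical probes chosen according to $\mu$. For one fixed heavy-tailed probe, Górecki [12, Sec. 3.6] observed a decay faster than $1/\sqrt\mu$. Exact Heisenberg scaling is known to be possible without adaptivity if different states are sent in different trials [13], and with a fixed number of increasingly bright squeezed states [14].

These bounds constrain each value of $\mu$ separately, which leaves a basic question open: which error curves can a single probe produce? Here we answer it up to universal constants. The key idea is that the photons of a probe must be shared among all the scales on which it resolves the phase, and that different scales become useful after different numbers of trials. This leads to a sum rule over $\mu$. We then show that, apart from a bound of Cramér-Rao type, the sum rule is the only obstruction, even within the identical and independent experiments of [1]. Our lower bounds cover all probes and measurements, and all the results are analytical.

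Several ingredients are borrowed. Rare bright components were used in [6, 11], a hierarchy of scales in [13], and conversions between states with the same number statistics in [15]. Our starting inequality is a Bayesian form of the uncertainty relation between variance and Fisher information [16], and one of our test functions is the Wilcoxon score of rank statistics [17].

Section II introduces the setting and two general tools. Section III presents the sum rule and its converse, and section IV finds the price of not knowing the number of trials. Correlations are studied in section V, and section VI contains our conclusions. The longer derivations are given in the appendices.

## II. Framework and method

### A. Physical setting

Consider two optical modes with number operators $N_1$ and $N_2$, prepared in a state $\rho_0$. The phase is encoded by $e^{-iJ_z\theta}$, with $J_z=(N_1-N_2)/2$. As in [1], the prior $p(\theta)$ is flat on an interval of width $W_0$ centred at $\bar\theta$. We assume that $W_0\le\pi$, which includes the regime studied there.

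Let $P(m)$ be the probability that $N_1-N_2=m$, and define

$$
\bar n=\langle N_1+N_2\rangle<\infty,\qquad F=\mathrm{Var}(N_1-N_2),\qquad \chi(\tau)=\sum_mP(m)e^{-im\tau/2}. \tag{1}
$$

Note that $\sum_m|m|P(m)\le\bar n$. We call a probe *symmetric* if $P(m)=P(-m)$, as is the case for every path-symmetric state. For pure states $F$ is the quantum Fisher information, and for path-symmetric ones [18]

$$
F=\bar n(1+\mathcal Q)(1-\mathcal J), \tag{2}
$$

where $\mathcal Q$ is the Mandel parameter of each arm and $\mathcal J$ is the correlation coefficient of $N_1$ and $N_2$.

A measurement on $\mu$ copies with outcome $\boldsymbol n$, followed by an estimator $\hat\theta$, has mean square error

$$
\int d\theta\,d\boldsymbol n\;p(\theta)\,p(\boldsymbol n|\theta)\,[\hat\theta(\boldsymbol n)-\theta]^2. \tag{3}
$$

We denote by $\bar\epsilon(\mu)=\Delta\theta_\mu^2$ its infimum over all estimators and all POVMs, including adaptive and collective ones. We write $\bar\epsilon_{\rm rep}(\mu)$ for the error of the optimal estimator when one given POVM is applied to each copy. Both quantities are nonincreasing in $\mu$, and $\bar\epsilon(\mu)\le\bar\epsilon_{\rm rep}(\mu)\le W_0^2/12<1$.

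As in [1], measurements may be coherent between different total photon numbers, and the phase reference that this requires [19] is not counted in $\bar n$. Our lower bounds allow for mixed probes and for ancillas that do not acquire the phase.

### B. Methodology

To obtain lower bounds, let $A(\tau)=(1-|\tau|/W_0)_+$, where $x_+=\max(x,0)$. In appendix A we show that there is a random variable $Z$ with characteristic function

$$
\mathbb E\,e^{i\tau Z}=A(\tau)\chi(\tau)^\mu, \tag{4}
$$

and that

$$
\bar\epsilon(\mu)\ge\mathbb E\left[g'(Z)-g(Z)^2\right] \tag{5}
$$

for every bounded real function $g$ with a bounded continuous derivative.

Since (4) has compact support, $Z$ has a bounded continuous density $f$. Choose $g(z)=c\,[\Pr(Z\le z)-1/2]$. The right-hand side of (5) becomes $c\int f^2-c^2/12$, whose maximum over $c$ is $3(\int f^2)^2$. By Plancherel's theorem,

$$
\Delta\theta_\mu\ge\sqrt3\int f^2\,dz=\frac{\sqrt3}{\pi}\int_0^{W_0}A(\tau)^2\,|\chi(\tau)|^{2\mu}\,d\tau. \tag{6}
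$$

For upper bounds we use a standard observation. If two families of pure states have the same overlaps for all pairs of phases in the prior interval, then a $\theta$-independent isometry maps one family onto the other. Any measurement on one can thus be reproduced on the other. If the isometry is applied to each copy, a repeated measurement remains a repeated measurement.

Our probes will be *twin states* $|\phi\rangle\otimes|\phi\rangle$, with $|\phi\rangle=\sum_n\sqrt{\Pr(N=n)}\,|n\rangle$. Here $N=\sum_{m\ge1}mk_m$, and the $k_m$ are independent Poisson variables with means $\lambda_m$. These states have no path entanglement, so that $\mathcal J=0$, and they satisfy

$$
\chi(\tau)=\exp\Big[-2\sum_{m\ge1}\lambda_m\Big(1-\cos\frac{m\tau}2\Big)\Big],\qquad \bar n=2\sum_{m\ge1}m\lambda_m,\qquad F=2\sum_{m\ge1}m^2\lambda_m. \tag{7}
$$

Now take a family of symmetric pure probes with a label $h$, statistics $P_h$ and overlaps $\chi_h$, together with a finite measure $\Pi$ on the labels. A *bundle* consists of one probe for each point of a Poisson process with intensity $\Pi$, the list of points being stored coherently in a register. Its overlap is

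$$
e^{-\int d\Pi}\sum_{k\ge0}\frac1{k!}\Big[\int\chi_h(\tau)\,\Pi(dh)\Big]^k=\exp\Big[-\int[1-\chi_h(\tau)]\,\Pi(dh)\Big].
$$

This equals the overlap in (7) when $\lambda_m=\int P_h(m)\,\Pi(dh)$. Therefore, one POVM on the twin state reproduces the result of reading the register and measuring each member of the bundle.

In appendix B we apply this idea to pulses that reveal $\theta$ with variance at most $1/h$, and we obtain the following design formula. Let $\nu$ be any measure on $(0,\infty)$ with $\int\min(h,\sqrt h)\,\nu(dh)<\infty$. There exist a twin state and a POVM, both independent of $\mu$, such that

$$
\bar\epsilon_{\rm rep}(\mu)\le\int_0^\infty e^{-\mu\Phi(s)}\,ds,\qquad \Phi(s)=\int(1-e^{-sh})\,\nu(dh), \tag{8}
$$

for every $\mu\ge1$. Writing $\kappa=(1-e^{-1})^{-1}<1.582$, the resources are

$$
\bar n=\int c(h)\,\nu(dh),\qquad F\le2\kappa\int h\,\nu(dh). \tag{9}
$$

The function $c$ does not depend on $\nu$. It obeys $c(h)\le\sqrt2\kappa h$ for $h<1$, $c(h)\le\sqrt{h+1}$ for $h\ge1$, and $c(h)\sim\sqrt{2h/\pi}$ as $h\to\infty$. In particular, $c(h)\le\kappa\sqrt{2h}$ for all $h$.

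## III. Attainable precision for any number of repetitions

For a nonnegative and nondecreasing sequence $z_1,z_2,\dots$, define

$$
\mathcal S[z]=\sum_{\mu=1}^\infty\frac{z_\mu}{(\mu+1)^2},\qquad \mathcal G[z]=\sup_{\mu\ge1}\frac{z_\mu^2}{\mu}. \tag{10}
$$

Our main result says that these two numbers are, up to constants, the mean photon number and the Fisher information needed to reach the precisions $z_\mu$. Some precision comes from the prior alone, so in the lower bound we use the excess precision

$$
z_\mu=\left(\frac1{\Delta\theta_\mu}-\frac{15}{W_0}\right)_+. \tag{11}
$$

**Sum rule.** *For every probe, the sequence (11) satisfies*

$$
\mathcal S[z]\le\frac{\pi^2}{\sqrt{12}}\,\bar n,\qquad \mathcal G[z]\le\frac{2\pi^2}{9}\,F. \tag{12}
$$

**Converse.** *For every nonnegative and nondecreasing sequence $z$ with $\mathcal S[z]<\infty$, there exist one twin state and one POVM such that*

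$$
\bar n\le64\,\mathcal S[z],\qquad F\le34\,\mathcal G[z],\qquad \bar\epsilon_{\rm rep}(\mu)\le\frac1{z_\mu^2}\quad\text{for all }\mu\ge1. \tag{13}
$$

Equation (12) is proved in appendix C. Its second inequality is a bound of Cramér-Rao type, and the first is the new constraint. We will see in section IV that the constant $\pi^2/\sqrt{12}\approx2.85$ cannot be reduced below $\pi/\sqrt2\approx2.22$.

To prove the converse, consider first the measure $\nu_{k,X}(dh)=(2/k)\,e^{-h/X^2}dh/h$. It has $\Phi(s)=(2/k)\ln(1+sX^2)$, so that for $\mu\ge k$

$$
\int_0^\infty e^{-\mu\Phi(s)}\,ds=\frac1{X^2(2\mu/k-1)}\le\frac{k}{\mu X^2}. \tag{14}
$$

Moreover, $\int\sqrt h\,d\nu_{k,X}=2\sqrt\pi X/k$ and $\int h\,d\nu_{k,X}=2X^2/k$.

If $z$ vanishes identically, the vacuum suffices. Otherwise, let $\mu_1$ be the first index with $z_\mu>0$, and let $\mu_{j+1}$ be the first $\mu>\mu_j$ with $z_\mu^2/\mu>4z_{\mu_j}^2/\mu_j$. If no such index exists, the list ends and we read $\mu_{j+1}$ as infinity. Set $X_j=2z_{\mu_j}$ and $\nu=\sum_j\nu_{\mu_j,X_j}$. For $\mu_j\le\mu<\mu_{j+1}$, keeping only the $j$-th term of $\Phi$ in (8) gives

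$$
\bar\epsilon_{\rm rep}(\mu)\le\frac{\mu_j}{4\mu z_{\mu_j}^2}\le\frac1{z_\mu^2}.
$$

It remains to count the resources. Since $z_{\mu_{j+1}}>2z_{\mu_j}$ and $z$ is nondecreasing, we have $z_\mu\ge\frac12\sum_{j:\mu_j\le\mu}z_{\mu_j}$. Together with $\sum_{\mu\ge k}(\mu+1)^{-2}\ge1/(2k)$, this implies $\sum_jz_{\mu_j}/\mu_j\le4\mathcal S[z]$, so $\nu$ is admissible. The numbers $z_{\mu_j}^2/\mu_j$ grow by a factor larger than four at each step, and hence their sum is at most $4\mathcal G[z]/3$. Equation (9) now yields $\bar n\le16\sqrt{2\pi}\,\kappa\,\mathcal S[z]$ and $F\le(64\kappa/3)\,\mathcal G[z]$, which proves (13).

Three consequences follow. First, let $\delta_\mu$ be positive and nonincreasing. A fixed probe with finite $\bar n$ can achieve $\Delta\theta_\mu=O(\delta_\mu)$ *if and only if*

$$
\sum_\mu\frac1{\mu^2\delta_\mu}<\infty. \tag{15}
$$

For example, repeating one measurement on one probe can produce an error $O[(\ln\mu)^{1+\eta}/\mu]$ for any chosen $\eta>0$. No fixed probe produces an error $O[(\ln\mu)/\mu]$, even with collective measurements. The Heisenberg bounds in [9–11] do not exclude this last curve.

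Second, identical and independent experiments are optimal up to a constant for all $\mu$ at once, provided that we may choose the probe. Take any probe, and apply (13) to its sequence (11) divided by $183$. By (12), the resulting twin state has no larger $\bar n$ and no larger $F$. Since $15/W_0<5/\sqrt{\bar\epsilon_{\rm rep}(\mu)}$, its root mean square error is at most $188\,\Delta\theta_\mu$ for every $\mu$. This constant is large, but it depends neither on the probe, nor on $W_0$, nor on $\mu$.

Third, suppose that $\mu$ is known in advance, and use the single measure $\nu_{\mu,X}$. From $\sqrt{h+1}\le\sqrt h+1/(2\sqrt h)$ and (9), its mean photon number is at most $(2/\mu)(\sqrt2\kappa+\sqrt\pi X+1)<(2\sqrt\pi X+7)/\mu$. Hence, whenever $\mu\bar n>7$, there is a twin state with mean photon number at most $\bar n$ for which

$$
\bar\epsilon_{\rm rep}(\mu)\le\frac{4\pi}{(\mu\bar n-7)^2}. \tag{16}
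$$

In this interferometric setting, (16) removes the exponent $\delta$ of [11].

For comparison, the asymptotically best probe in [1] has $\bar n=2$ and $F=25.49$. With the same $\bar n$, the bound (16) lies below its Cramér-Rao value $1/(\mu F)$ for every $\mu\ge87$. At $\mu=10^3$ the two values are $3.2\cdot10^{-6}$ and $3.9\cdot10^{-5}$, and the advantage continues to grow linearly with $\mu$.

## IV. The effect of not knowing the number of trials

The probe in (16) depends on $\mu$, and the sum rule shows that this dependence cannot be avoided. Suppose now that the experiment may stop after any number of trials up to $M$. The smallest factor by which we must miss the Heisenberg scaling is

$$
K(M)=\inf_{\rho_0}\ \max_{1\le\mu\le M}\ \mu\,\bar n\,\Delta\theta_\mu, \tag{17}
$$

where $\rho_0$ has mean photon number at most $\bar n$. Let $K_{\rm sym}(M)$ be the same quantity for symmetric probes. Let $K_{\rm rep}(M)$ be its value when, in addition, one POVM must be repeated in all the trials. Clearly $K\le K_{\rm sym}\le K_{\rm rep}$.

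**Price of an unknown number of trials.** *For fixed $\bar n>0$ and $W_0$, as $M\to\infty$,*

$$
K_{\rm sym}(M)=\left[\frac{\sqrt2}{\pi}+o(1)\right]\ln M, \tag{18}
$$

*and this value is attained by twin states. Furthermore,*

$$
K(M)\ge\left[\frac{\sqrt{12}}{\pi^2}-o(1)\right]\ln M,\qquad K_{\rm rep}(M)\le\left[\frac2\pi+o(1)\right]\ln M. \tag{19}
$$

The constant in (18) is approximately $0.450$, and those in (19) are $0.351$ and $0.637$. Repeating one measurement therefore costs at most a factor of $\sqrt2$ relative to the best collective strategy for symmetric probes.

The two halves of (18) are proved in appendices D and E. In the optimal probe, $N_1-N_2$ has a distribution of Cauchy type with a cut-off near $M$. A sum of independent Cauchy variables has a width proportional to their number, which explains why this probe maintains an error proportional to $1/\mu$.

To prove the first inequality in (19), suppose that $\mu\bar n\Delta\theta_\mu\le K$ for all $\mu\le M$. Keeping only the terms with $\ln M\le\mu\le M$ in (10), we find

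$$
\mathcal S[z]\ge[1-o(1)]\,\frac{\bar n\ln M}{K}-\frac{15}{W_0\ln M}, \tag{20}
$$

and the claim follows from (12). If we instead apply (20) to the probes that attain (18), we obtain $\mathcal S[z]\ge[\pi/\sqrt2-o(1)]\,\bar n$. This is the limit on the constant of the sum rule announced in section III.

For the second inequality, choose

$$
\nu(dh)=\frac{a}{2\sqrt\pi}\,h^{-3/2}e^{-h/M^2}dh.
$$

Then $\Phi(s)=a(\sqrt{s+M^{-2}}-M^{-1})\ge a\sqrt s-a/M$, and (8) gives $\bar\epsilon_{\rm rep}(\mu)\le2e^{a}/(a\mu)^2$ for all $\mu\le M$. By (9) and the behaviour of $c$ at small and large $h$, we have $\bar n=[1+o(1)](\sqrt2/\pi)\,a\ln M$. Solving for $a$, which tends to zero, completes the proof.

## V. The role of photon number correlations

We can now return to the conjecture in [1]. By (2) and (12), a path-symmetric probe whose excess precision is at least $z_\mu$ for every $\mu$ must have

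$$
\bar n(1+\mathcal Q)(1-\mathcal J)\ge\frac9{2\pi^2}\,\mathcal G[z].
$$

By (13), the precisions $z_\mu$ can be reached with $\mathcal J=0$ and $\bar n(1+\mathcal Q)\le34\,\mathcal G[z]$. The required amount of correlations is thus set by the single most demanding point of the curve, whereas every point contributes to the required number of photons.

The trade-off between small and large amounts of data comes from the second requirement. Suppose that $z_\mu\ge\mu\bar n/K$ at $r$ values of $\mu$, each at least twice the previous one. The terms from $\mu$ to $2\mu-1$ then contribute at least $\bar n/(4K)$ to $\mathcal S[z]$, and (12) gives $r<11.4\,K$. A probe can stay close to the Heisenberg limit for only a bounded number of doublings of the data.

Strong intra-mode correlations, on the other hand, need not spoil the scaling of the first shots. For $z_\mu=\bar n\mu^{3/4}/256$ we have $\mathcal S[z]\le\bar n/64$. Hence there is a twin state with mean photon number at most $\bar n$ whose single-shot error is $O(1/\bar n)$ and whose error falls at least as fast as $\mu^{-3/4}$. By (12) and (2), this state has $\mathcal Q=\infty$.

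Section III shows that path entanglement can change only constants. These constants do depend on $\mu$ in the direction suggested in [1]. Take any symmetric probe, purified if necessary, with statistics $P(m)$, mean photon number $\bar n$ and error $\bar\epsilon$. The twin state with $\lambda_m=\sigma P(m)$ has mean photon number at most $\sigma\bar n$. By section II B, it is equivalent to a bundle containing a Poisson number of copies of the original probe, with mean $\sigma$. Therefore

$$
\bar\epsilon^{\,\rm twin}(\mu)\le\sum_{k\ge0}e^{-\sigma\mu}\frac{(\sigma\mu)^k}{k!}\,\bar\epsilon(k), \tag{21}
$$

where $\bar\epsilon(0)=W_0^2/12$. The same inequality holds between the errors of repeated measurements, since the original POVM can be applied to each member of the bundle. For $\sigma=1$, it says that removing the entanglement costs no more than adding Poisson fluctuations to the number of trials.

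These fluctuations become unimportant for large $\mu$. With $\sigma=1+\mu^{-1/3}$, the Poisson tail bound $\Pr(k\le\sigma\mu-t)\le e^{-t^2/(2\sigma\mu)}$ gives

$$
\bar\epsilon^{\,\rm twin}(\mu)\le\bar\epsilon(\mu)+e^{-\mu^{1/3}/4}. \tag{22}
$$

A single term of (12) shows that $\bar\epsilon(\mu)\ge[15/W_0+3\bar n(\mu+1)^2]^{-2}$. The last term of (22) is thus negligible at fixed $\bar n$, uniformly over probes. Asymptotically, a fraction $\mu^{-1/3}$ of additional photons replaces all the path entanglement of any symmetric probe.

For few trials the situation is different. In appendix F we prove that, for fixed $\mu$ and $W_0$ and for $\bar n\to\infty$, every product probe $\rho_1\otimes\rho_2$ has

$$
\bar\epsilon(\mu)\ge\frac{64/27-o(1)}{\mu^2\bar n^2}, \tag{23}
$$

whatever its intra-mode correlations. In contrast, a path-entangled pulse from appendix B has $\bar n\sim\sqrt{2h/\pi}$, and averaging $\mu$ of its readings gives

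$$
\bar\epsilon_{\rm rep}(\mu)\le\frac1{\mu h}=\frac{2/\pi+o(1)}{\mu\bar n^2}.
$$

At equal $\bar n$, it improves on the best product probe by an asymptotic factor of at least $32\pi/(27\mu)$. This exceeds one for $\mu\le3$, and it is larger than $3.7$ for a single shot. The gain that (2) allows in the Fisher information at fixed $\bar n$ and $\mathcal Q$ is at most two.

## VI. Conclusions

We have characterised, up to universal constants, the error curves that a fixed probe can guarantee in an ideal Mach-Zehnder interferometer. The mean photon number limits a weighted sum of the precisions for all numbers of trials, and the Fisher information limits the largest ratio of squared precision to number of trials. Both limits can be met at once, up to constants, by repeating one measurement on a mode-separable state. The framework of [1] thus supports a mean square error of order $1/\mu^2$ when $\mu$ is known. We have also found the exact leading penalty for symmetric probes when $\mu$ is unknown, and we have proved that path entanglement matters more for few trials than for many.

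The constants relating $\bar n$ to $\mathcal S$ in (12) and (13) differ by a factor of about $180$, and we have not tried to optimise the converse. We have not determined the exact constants of $K(M)$ and $K_{\rm rep}(M)$, which are confined by (18) and (19). Our POVMs are specified mathematically, without an optical implementation, and we have assumed that there is no loss. Finally, the probes contain rare bright components, so they are appropriate when the mean exposure is the relevant constraint, which is not always the case [20]. A natural next step is to find how the sum rule changes with loss or with a limit on the peak intensity.

## Appendix A: An uncertainty relation for the Bayesian error

Purify the probe, and let $|\psi(\theta)\rangle$ be the encoded state, so that $\langle\psi(\theta)|\psi(\theta+\tau)\rangle=\chi(\tau)$. Clipping an estimate to the prior interval cannot increase its error. By Naimark's theorem, we may therefore describe any strategy by an isometry $V$ into a Hilbert space $\mathcal H$, followed by the measurement of a bounded observable $\Theta$ whose value is the estimate.

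Define the unit vector $\Psi\in L^2(\mathbb R;\mathcal H)$ by

$$
\Psi(\theta)=\sqrt{p(\theta)}\;V|\psi(\theta)\rangle^{\otimes\mu}.
$$

Let $\hat X$ be multiplication by $\theta$, and let $\hat Z=-i\,d/d\theta$. The error of the strategy is $\|(\hat X-\Theta)\Psi\|^2$. Since $e^{i\tau\hat Z}$ is a translation,

$$
\langle\Psi|e^{i\tau\hat Z}|\Psi\rangle=\chi(\tau)^\mu\int\sqrt{p(\theta)p(\theta+\tau)}\,d\theta=A(\tau)\chi(\tau)^\mu.
$$

Thus the outcome $Z$ of measuring $\hat Z$ on $\Psi$ satisfies (4).

In the Fourier representation $\hat X=i\,d/dz$. For $g$ as in (5), the bounded operator $g(\hat Z)$ therefore preserves the domain of $\hat X$, and $[\hat X,g(\hat Z)]=ig'(\hat Z)$ on that domain. The vector $\Psi$ belongs to it because the prior has bounded support. As $\Theta$ commutes with $g(\hat Z)$,

$$
\mathbb E\,g'(Z)=2\,\mathrm{Im}\,\big\langle(\hat X-\Theta)\Psi\,\big|\,g(\hat Z)\Psi\big\rangle\le\|(\hat X-\Theta)\Psi\|^2+\mathbb E\,g(Z)^2.
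$$

Taking the infimum over strategies proves (5).

## Appendix B: Construction of the repeated measurement

Write $|m\rangle$ for $|m,0\rangle$ if $m\ge0$ and for $|0,-m\rangle$ if $m<0$. Represent $|m\rangle$ by the function $e^{imt/2}/\sqrt{4\pi}$ on a circle of length $4\pi$. The encoding then translates $t$ by $\theta$.

For $h\ge1$, the pulse with label $h$ is the normalised wave function

$$
u_h(t)\propto e^{-ht^2/4}\cos(t/2)\quad\text{for }|t|\le\pi,
$$

with $u_h=0$ on the rest of the circle. It is real and even, so the pulse is a symmetric probe. We measure $t$ and choose its representative in $(\bar\theta-2\pi,\bar\theta+2\pi]$. The reading is exactly $\theta+\xi$, where $\xi$ is independent of $\theta$ and has the even density $q=u_h^2$.

We have $-(\ln q)'=ht+\tan(t/2)$, and both $q$ and $q'$ vanish at $\pm\pi$. Integration by parts gives

$$
1=-\int t\,q'\,dt=\mathbb E\left[h\xi^2+\xi\tan(\xi/2)\right]\ge h\,\mathbb E\,\xi^2 \tag{B1}
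$$

and

$$
\sum_mm^2P_h(m)=4\int(u_h')^2dt=-\int q\,(\ln q)''\,dt=h+\tfrac12\,\mathbb E\sec^2(\xi/2)\le h+1. \tag{B2}
$$

For the last step, note that $\int_{-\pi}^\pi e^{-ht^2/2}\cos t\,dt\ge0$, because the weight decreases with $|t|$. Hence $\int_{-\pi}^\pi e^{-ht^2/2}\cos^2(t/2)\,dt\ge\frac12\int_{-\pi}^\pi e^{-ht^2/2}dt$, which is the statement $\mathbb E\sec^2(\xi/2)\le2$.

The mean photon number of the pulse is $n(h)=\sum_m|m|P_h(m)\le\sqrt{h+1}$. Its overlap is $\chi_h(\tau)=\int u_h(t)u_h(t-\tau)\,dt$. After rescaling $t$ by $\sqrt h$, dominated convergence gives $\chi_h(2y/\sqrt h)\to e^{-y^2/2}$ as $h\to\infty$. Thus $m/\sqrt h$ converges in distribution to a standard normal variable. Its second moment is bounded by (B2), so its absolute mean converges too, and $n(h)\sim\sqrt{2h/\pi}$.

Given $\nu$, define the finite measure

$$
\Pi=\nu|_{[1,\infty)}+\Big(\kappa\int_{(0,1)}h\,\nu(dh)\Big)\delta_1,
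$$

where $\delta_1$ is a unit mass at $h=1$. Take the twin state that is equivalent to the bundle of pulses with intensity $\Pi$. By (7) and (B2), it has $\bar n=\int n(h)\,\Pi(dh)$ and $F\le2\int h\,\Pi(dh)$. This gives (9), with $c(h)=n(h)$ for $h\ge1$ and $c(h)=\kappa\,n(1)\,h$ for $h<1$.

In each trial we use the POVM that reproduces the labels and the readings of all the pulses in the bundle. After $\mu$ trials we have pairs $(h_i,t_i)$, and the $h_i$ form a Poisson process with intensity $\mu\Pi$ that is independent of $\theta$. Let $H=\sum_ih_i$ and

$$
\hat\theta=\frac{\bar\theta+\sum_ih_it_i}{1+H}.
$$

Given the labels, the variables $\theta-\bar\theta$ and $\xi_i=t_i-\theta$ are independent and have zero mean. By (B1), the conditional error is at most

$$
\frac{W_0^2/12+H}{(1+H)^2}\le\frac1{1+H}\le\int_0^1e^{-sH}\,ds,
$$

where the last inequality follows from $e^{H}\ge1+H$. Averaging over the Poisson process gives

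$$
\bar\epsilon_{\rm rep}(\mu)\le\int_0^1\exp\Big[-\mu\int(1-e^{-sh})\,\Pi(dh)\Big]ds.
$$

For $0\le s\le1$, concavity implies $\kappa h(1-e^{-s})\ge sh\ge1-e^{-sh}$. The inner integral is therefore at least $\Phi(s)$, which proves (8).

## Appendix C: Derivation of the sum rule

Let $m$ and $m'$ be independent with distribution $P$, and set

$$
y(\tau)=1-|\chi(\tau)|^2=\mathbb E\Big[1-\cos\frac{(m-m')\tau}{2}\Big].
$$

Using $\int_0^\infty(1-\cos x\tau)\,\tau^{-2}d\tau=\pi|x|/2$ and $1-\cos x\le x^2/2$, we find

$$
\int_0^\infty\frac{y(\tau)}{\tau^2}\,d\tau=\frac\pi4\,\mathbb E|m-m'|\le\frac{\pi\bar n}2,\qquad y(\tau)\le\frac{F\tau^2}4.
$$

For $0<v<1$, define the following integrals over subsets of $\tau>0$:

$$
\ell(v)=\int_{y(\tau)\le v}A(\tau)^2\,d\tau,\qquad \omega(v)=\int_{y(\tau)>v}\frac{d\tau}{\tau^2}.
$$

The two bounds on $y$ imply

$$
\int_0^1\omega(v)\,dv\le\frac{\pi\bar n}2,\qquad \omega(v)\le\frac12\sqrt{\frac Fv}. \tag{C1}
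$$

Each $\omega(v)$ is finite, since $y$ is continuous and $y(0)=0$.

We first show that

$$
\frac1{\ell(v)}\le\omega(v)+\frac4{W_0}. \tag{C2}
$$

Put $r=[\omega(v)+4/W_0]^{-1}\le W_0/4$ and $k(\tau)=\min[A(\tau)^2,r^2/\tau^2]$. The equation $\tau A(\tau)=r$ has roots $\tau_\pm=\frac{W_0}2(1\pm\sqrt{1-4r/W_0})$, with $\tau_+\tau_-=rW_0$. On $[0,\tau_-]$ we have $k=A^2\ge1-2\tau/W_0$, and the integral of $k$ there is at least $\tau_-A(\tau_-)=r$. On $[\tau_-,\tau_+]$ we have $k=r^2/\tau^2$, whose integral is $r\sqrt{1-4r/W_0}\ge r-4r^2/W_0$. Consequently,

$$
\ell(v)\ge\int_0^\infty k\,d\tau-\int_{y>v}k\,d\tau\ge2r-\frac{4r^2}{W_0}-r^2\omega(v)=r,
$$

which is (C2).

Next, let $\beta_\mu(v)=\mu(1-v)^{\mu-1}$. This is a probability density on $(0,1)$ with first moment $1/(\mu+1)$ and second moment $2/[(\mu+1)(\mu+2)]$. Since $(1-y)^\mu=\int_y^1\beta_\mu\,dv$, equation (6) reads

$$
\Delta\theta_\mu\ge\frac{\sqrt3}\pi\int_0^1\ell\,\beta_\mu\,dv.
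$$

The Cauchy-Schwarz inequality gives

$$
\frac1{(\mu+1)^2}=\Big(\int_0^1v\,\beta_\mu\,dv\Big)^2\le\int_0^1\ell\,\beta_\mu\,dv\int_0^1\frac{v^2\beta_\mu}{\ell}\,dv.
$$

Combining these two inequalities with (C2),

$$
\frac1{\Delta\theta_\mu}\le\frac\pi{\sqrt3}\left[(\mu+1)^2\int_0^1v^2\beta_\mu\,\omega\,dv+\frac8{W_0}\right].
$$

As $8\pi/\sqrt3<15$, the excess precision (11) obeys

$$
\frac{z_\mu}{(\mu+1)^2}\le\frac\pi{\sqrt3}\int_0^1v^2\beta_\mu(v)\,\omega(v)\,dv. \tag{C3}
$$

Now $\sum_{\mu\ge1}v^2\beta_\mu(v)=1$ for every $v\in(0,1)$. Summing (C3) and using the first bound in (C1) gives $\mathcal S[z]\le\pi^2\bar n/\sqrt{12}$.

Finally, insert the second bound of (C1) into (C3), and use $(\int v^{3/2}\beta_\mu)^2\le\int v\beta_\mu\int v^2\beta_\mu$. The result is

$$
z_\mu^2\le\frac{\pi^2F}6\,\frac{(\mu+1)^2}{\mu+2}\le\frac{2\pi^2}9\,\mu F,
$$

which completes the proof of (12).

## Appendix D: Sharp lower bound for symmetric probes

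For a symmetric probe $\chi$ is real, and

$$
\int_0^\infty\frac{1-\chi(\tau)}{\tau^2}\,d\tau=\frac\pi4\,\mathbb E|m|\le\frac{\pi\bar n}4. \tag{D1}
$$

For $b>0$, the function $g(z)=z/(b^2+z^2)$ satisfies

$$
g'(z)-g(z)^2=\frac{3b^2}{(b^2+z^2)^2}-\frac2{b^2+z^2}=\frac1{2b}\int_0^\infty(3b\tau-1)\,e^{-b\tau}\cos(z\tau)\,d\tau.
$$

Use it in (5), with $b=\gamma\mu$ and $\gamma=\pi\bar n/(4\ln M)$. Multiplying by $\mu e^{-\mu/M}$ and summing over $\mu$, we obtain

$$
2\gamma\sum_{\mu\ge1}\mu e^{-\mu/M}\,\bar\epsilon(\mu)\ge\int_0^{W_0}A(\tau)B(\tau)\,d\tau. \tag{D2}
$$

Here, with $x=\gamma\tau$ and $D=1-e^{-x-1/M}\chi(\tau)$,

$$
B=\sum_{\mu\ge1}(3x\mu-1)(1-D)^\mu=\frac{3x}{D^2}-\frac1D-\frac{3x}D+1.
$$

The sum and the integral can be exchanged because $|1-D|\le e^{-1/M}$.

Since $\chi\le1$, we have

$$
\frac1D\le\frac1{1-e^{-x-1/M}}\le1+\frac1{x+1/M},\qquad D\le x+\frac1M+(1-\chi).
$$

The first bound gives $x/D\le1+x$ and $1/D\le1+M$. In particular,

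$$
B\ge-M-3-3x. \tag{D3}
$$

For a better estimate at larger $x$, note that for all $w>0$

$$
\frac3{w^2}-\frac1w-\Big(\frac54-\frac w2\Big)=\frac{(w-2)^2(2w+3)}{4w^2}\ge0.
$$

Taking $w=D/x$ and using the upper bound on $D$ gives

$$
B\ge\frac3{4x}-\frac{1-\chi+1/M}{2x^2}-2-3x. \tag{D4}
$$

For large $M$ we have $\tau_0=1/(\gamma M)<W_0$. Apply (D3) for $\tau<\tau_0$ and (D4) for $\tau\ge\tau_0$. Using $0\le A\le1$, equation (D1) and $\int_{\tau_0}^{W_0}A\,d\tau/\tau\ge\ln(W_0/\tau_0)-1$, the right-hand side of (D2) is at least

$$
\frac3{4\gamma}\big[\ln(\gamma W_0M)-1\big]-\frac{\pi\bar n}{8\gamma^2}-\frac3{2\gamma}-3W_0(1+\gamma W_0)=\frac{\ln M-O(\ln\ln M)}{4\gamma}.
$$

This bound does not depend on the probe.

Suppose now that $\mu\bar n\Delta\theta_\mu\le K$ for all $\mu\le M$. By monotonicity, $\bar\epsilon(\mu)\le K^2/[\bar n\min(\mu,M)]^2$ for every $\mu$. Since $\sum_\mu\mu e^{-\mu/M}\le M^2$, the sum in (D2) is at most $K^2(\ln M+2)/\bar n^2$. Hence

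$$
K^2\ge[1-o(1)]\,\frac{\bar n^2}{8\gamma^2}=[1-o(1)]\,\frac{2\ln^2M}{\pi^2},
$$

which is the lower bound in (18).

## Appendix E: A twin state that attains the sharp bound

With $\mathrm{sinc}\,x=\sin x/x$, choose the twin state with

$$
\lambda_m=\frac{4\gamma}{\pi m^2}\,\mathrm{sinc}^2\Big(\frac m{4M}\Big)\quad\text{for odd }m,
$$

and $\lambda_m=0$ for even $m$. By (7), its mean photon number is $(4\gamma/\pi)[\ln M+O(1)]$. We fix $\gamma$ so that this equals $\bar n$, which gives $\gamma\sim\pi\bar n/(4\ln M)$.

Let $k_\alpha$ be the triangular probability density on $[-\alpha,\alpha]$, and define

$$
d_\alpha(\tau)=\int\big(|\tau-t|-|t|\big)k_\alpha(t)\,dt=\frac2\pi\int_0^\infty(1-\cos x\tau)\,\frac{\mathrm{sinc}^2(\alpha x/2)}{x^2}\,dx.
$$

By the Lévy-Khintchine formula, $e^{-d_\alpha}$ is a characteristic function. It is integrable, and we denote its density by $f_\alpha$. Note also that $b\,d_\alpha(\tau)=d_{b\alpha}(b\tau)$ for $b>0$.

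For $|\tau|\le2\pi$ we have the Fourier series

$$
|\tau|=\frac8\pi\sum_{m\ge1\ \rm odd}\frac{1-\cos(m\tau/2)}{m^2}.
$$

Convolving it with $k_{1/M}$, subtracting the value at zero and comparing with (7), we find that for $|\tau|\le\pi$

$$
\chi(\tau)^\mu=e^{-\gamma\mu\,d_{1/M}(\tau)}=e^{-d_\eta(b\tau)},\qquad b=\gamma\mu,\quad\eta=\frac{\gamma\mu}M.
$$

On the prior interval, the $\mu$ copies thus have the same overlaps as the wave functions $e^{-ix\theta}\sqrt{f_\eta(x/b)/b}$ on the real line. For these, the observable $i\,d/dx$ has mean $\theta$ and variance $I_\eta/(4b^2)$, where $I_\eta=\int_{f_\eta>0}(f_\eta')^2/f_\eta$ is shown below to be finite. Therefore

$$
\bar\epsilon(\mu)\le\frac{I_\eta}{4\gamma^2\mu^2}. \tag{E1}
$$

We claim that $I_\eta\to1/2$ as $\eta\to0$. For $\eta\le1$ we have $d_\eta\ge(|\tau|-1)_+$, $|d_\eta'|\le1$ and $d_\eta''=2k_\eta$. Hence the functions $e^{-d_\eta}$ and $\tau^2e^{-d_\eta}$, together with their first two derivatives, have uniformly bounded $L^1$ norms. By Fourier inversion, there is a constant $C$, independent of $\eta$, such that

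$$
f_\eta(x)\le R(x),\qquad \sup_{|x'-x|\le1}|f_\eta''(x')|\le R(x),\qquad R(x)=\frac C{1+x^2}.
$$

Since $f_\eta\ge0$, Taylor's theorem gives $s|f_\eta'(x)|\le f_\eta(x)+s^2R(x)/2$ for $0\le s\le1$. The choice $s=\sqrt{f_\eta(x)/R(x)}$ yields

$$
\frac{f_\eta'(x)^2}{f_\eta(x)}\le\frac94R(x).
$$

In particular, $\sqrt{f_\eta}$ is Lipschitz with a square-integrable derivative, as (E1) requires.

As $\eta\to0$ we have $d_\eta(\tau)\to|\tau|$. Again by Fourier inversion, $f_\eta$ and $f_\eta'$ converge pointwise to the Cauchy density $1/[\pi(1+x^2)]$ and its derivative. Dominated convergence now gives

$$
I_\eta\to\int\frac{4x^2}{\pi(1+x^2)^3}\,dx=\frac12.
$$

For $\mu\le M$ we have $\eta\le\gamma\to0$. Equation (E1) then shows that, uniformly in $1\le\mu\le M$,

$$
\mu\bar n\,\Delta\theta_\mu\le[1+o(1)]\,\frac{\bar n}{\sqrt8\,\gamma}=\Big[\frac{\sqrt2}\pi+o(1)\Big]\ln M,
$$

which is the upper bound in (18).

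## Appendix F: Lower bound for product probes

For a product probe, $N_1$ and $N_2$ are independent, so $|\chi|$ does not change if $N_1-N_2$ is replaced by $N_1+N_2$. Put $N=\mu\bar n$. Let $T\ge0$ be half the total photon number of the $\mu$ copies, with mean $N/2$, and let $Z_0$ be an independent variable with characteristic function $A$. If $f_+$ is the density of $Z_0+T$, then Plancherel's theorem gives $\int f^2=\int f_+^2$, with $f$ as in (6).

Set $L=3N/2$ and $r=\sqrt N$. Let $\varphi(z)=1-z/L$ on $[-r,L]$ and $\varphi(z)=0$ elsewhere. On the event $|Z_0|\le r$ we have $Z_0+T\ge-r$, and hence $\varphi(Z_0+T)\ge1-(r+T)/L$. Since $\varphi\ge0$, as $N\to\infty$

$$
\int\varphi f_+\ge\Pr(|Z_0|\le r)\Big(\frac23-\frac rL\Big)=\frac23-o(1),\qquad \int\varphi^2=\frac L3\Big(1+\frac rL\Big)^3=[1+o(1)]\,\frac N2.
$$

The error terms depend only on $N$ and $W_0$. By the Cauchy-Schwarz inequality, $\int f_+^2\ge[8/9-o(1)]/N$, and (6) gives

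$$
\bar\epsilon(\mu)\ge3\Big(\int f_+^2\Big)^2\ge\frac{64/27-o(1)}{\mu^2\bar n^2},
$$

which is (23).
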